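\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[All translation invariant phases of a system of DNAs]{The simplex of translation invariant phases of an interacting system of DNAs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Rozikov's model of DNAs placed on disjoint paths of a Cayley tree. For the tree of order two and equal energies of the two base pairs, the model is known to have one or three translation invariant Gibbs measures (TIGMs) given by constant boundary laws. We determine the simplex of \emph{all} TIGMs, for every order $k\geq 2$ and all attractive interactions. The difference of the base pair energies acts as a field $B$. We give a critical temperature $T_{\rm c}$ and a critical field $B_{\rm c}$ such that (i) if $T\geq T_{\rm c}$ or $|B|>B_{\rm c}$, the Gibbs measure is unique; (ii) if $T<T_{\rm c}$ and $|B|=B_{\rm c}$, exactly two TIGMs are ergodic; (iii) if $T<T_{\rm c}$ and $|B|<B_{\rm c}$, the TIGMs form the Poulsen simplex. In case (iii) there is a continuum of ergodic TIGMs, and they are dense among all TIGMs. The result also holds for the automorphism invariant Gibbs measures of the usual ferromagnetic Ising model on a regular tree.
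\end{abstract}
\maketitle

{\bf Mathematics Subject Classifications (2020).} 82B20; 82B26; 92D20; 37A15; 46A55.

{\bf Key words.} DNA, Cayley tree, Gibbs measure, boundary law, Poulsen simplex.

\section{Introduction}

A DNA molecule can be written as a sequence of base pairs $A-T$ and $C-G$, and hence as a configuration of a spin chain. Rozikov \cite{Rb,Rp,Ro} placed countably many such chains on a Cayley tree and let neighboring chains interact. The phases of the system are then described by Gibbs measures on the tree.

The main result of \cite{Ro} concerns the tree of order two, with equal energies of the two base pairs. It counts the translation invariant Gibbs measures (TIGMs) which correspond to constant solutions of the boundary law equations: there is one for $T\geq T_{\rm c}$ and there are three for $T<T_{\rm c}$. The orders $k\geq3$ are left open there. Boundary laws of related DNA models were studied later in \cite{Kh,KM1,KM2,RKM}.

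Measures given by constant boundary laws are Markov chains, and a Gibbs measure can be translation invariant without being a Markov chain. For the usual Ising model on a tree it is classical that there are at most three homogeneous Markov chains \cite{Sp}, \cite[Chapter 12]{Ge}, and the critical temperature in zero field is known for arbitrary ferromagnetic couplings \cite{Ly}. Many non-invariant Gibbs measures are known, notably those of Bleher and Ganikhodjaev \cite{BG}, the weakly periodic measures \cite{RR}, and the low temperature states of Gandolfo, Ruiz and Shlosman \cite{GRS}. Averaging states of the last two kinds over translations gives further TIGMs for certain orders and temperatures. We know of no description of the whole set of TIGMs in the phase transition region, even for the usual Ising model.

In this paper we give such a description for all $k\geq2$, all temperatures and all attractive interactions (Theorem \ref{main}). The set of TIGMs is a point, a segment, or the \emph{Poulsen simplex}, that is, the unique nontrivial metrizable Choquet simplex with dense extreme points \cite{LOS}. In the setting of \cite{Ro} the last case occurs at every $T<T_{\rm c}$. This is very different from the Ising model on $\mathbb Z^\nu$, which has only two ergodic Gibbs measures below $T_{\rm c}$ \cite{Bo}. By a theorem of Glasner and Weiss \cite{GW} (see \cite{Ib} for a recent extension), the set of \emph{all} invariant measures on our configuration space is a Poulsen simplex. That theorem does not apply to the subset of Gibbs measures, which can indeed be a point or a segment.

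The paper is organized as follows. Section 2 defines the model. In Subsections 3.1 and 3.2 we represent TIGMs by invariant random boundary laws, find the constant laws, and treat the critical field. Subsections 3.3 and 3.4 contain the main step: boundary laws can be cut along a sparse set of edges and glued into one ergodic law which satisfies the equations exactly. The main theorem is in Subsection 3.5. The last subsection gives consequences for the statistics of base pairs.

\section{DNAs on a tree}

We use the setting of \cite{Ro}.

{\bf Cayley tree.} Let $k\geq2$ and $d=k+1$. Let $G$ be the free product of $d$ groups of order two, with generators $a_1,\dots,a_d$ and unit $e$. The Cayley tree of order $k$ has vertex set $G$ and edge set $L=\{\langle x,xa_i\rangle\}$. The edge $\langle x,xa_i\rangle$ has \emph{type} $i$, and $|x|$ is the distance from $e$ to $x$. \emph{Translations} are left multiplications by elements of $G$. They preserve types.

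{\bf $\mathbb Z$-paths.} The edges of types $1$ and $2$ form disjoint two-sided infinite paths which cover all vertices. These are the $\mathbb Z$-paths of \cite{Ro}. A configuration is an element $\sigma\in\Omega=\{1,2\}^G$, where $1=A-T$ and $2=C-G$. Its restriction to a $\mathbb Z$-path is a DNA.

{\bf The model.} The Hamiltonian is
\begin{equation}\label{ham}
H(\sigma)=\sum_{\langle x,y\rangle\text{ of type }1,2}f(\sigma(x),\sigma(y))
+J\sum_{\langle x,y\rangle\text{ of type }\geq3}\delta_{\sigma(x),\sigma(y)} .
\end{equation}
As in \cite{Ro}, Gibbs weights are $\exp(\beta H)$ with $\beta=1/T$. Throughout we assume that $f(1,2)=f(2,1)$ and that the interactions are attractive:
\begin{equation}\label{att}
J>0,\qquad \Delta:=\tfrac12\big(f(1,1)+f(2,2)\big)-f(1,2)>0.
\end{equation}
The theorem of \cite{Ro} assumes in addition $k=2$ and $f(1,1)=f(2,2)$. Put
$$
\theta=e^{-\beta\Delta},\qquad b=e^{-\beta J},\qquad B=\tfrac{\beta}{2}\big(f(1,1)-f(2,2)\big),
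$$
and let $\theta_1=\theta_2=\theta$, $\theta_3=\dots=\theta_d=b$. In terms of the spins $s_x=3-2\sigma(x)\in\{1,-1\}$, $\beta H$ is, up to a constant, the Ising interaction with field $B$ and coupling $J_i=-\frac12\log\theta_i>0$ on edges of type $i$.

{\bf Phases.} A TIGM is any Gibbs measure of (\ref{ham}) which is invariant under translations. The TIGMs form a convex set $\mathcal I$, compact in the weak topology. A TIGM is \emph{ergodic} if every translation invariant event has probability $0$ or $1$.

\section{Thermodynamics of the model}

\subsection{System of functional equations}

For $h\in\R$ and $q\in\R^d$ define
$$
\phi_i(h)=\frac12\log\frac{e^{2h}+\theta_i}{\theta_ie^{2h}+1},\qquad
\eta(q)=B+\sum_{j=1}^dq_j,\qquad \Phi_i(q)=\phi_i\big(\eta(q)-q_i\big).
$$
Each $\phi_i$ is bounded, and $0<\phi_i'\leq\tanh J_i<1$. Thus $\Phi_i$ does not depend on $q_i$ and is strictly increasing in the other coordinates. We write $\Phi=(\Phi_1,\dots,\Phi_d)$ and compare vectors coordinatewise.

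A \emph{boundary law} is a map $p:G\to\R^d$ such that
\begin{equation}\label{bl}
p_i(xa_i)=\Phi_i(p(x)),\qquad x\in G,\quad i=1,\dots,d.
\end{equation}
Here $p_i(x)$ is the field which $x$ receives from $xa_i$. The set $X$ of boundary laws is compact in the product topology, and $G$ acts on it by translations. We use the following known facts \cite[Theorems 7.26, 12.6 and 12.12]{Ge}.

\begin{itemize}
\item Every $p\in X$ defines a Gibbs measure $\mu_p$, which is a tree-indexed Markov chain. Its marginal on a finite connected set $\Lambda$ is proportional to
\begin{equation}\label{marg}
\exp\Big\{\sum_{\langle x,xa_i\rangle\subset\Lambda}J_is_xs_{xa_i}
+\sum_{x\in\Lambda}s_x\Big(B+\sum_{i:\,xa_i\notin\Lambda}p_i(x)\Big)\Big\}.
\end{equation}
\item Every extreme Gibbs measure is of the form $\mu_p$.
\item Every Gibbs measure is a mixture of extreme ones in a unique way.
\end{itemize}

By (\ref{marg}), the map $p\mapsto\mu_p$ is continuous and commutes with translations. It is injective, because the marginal on $\{x,xa_i\}$ determines $\eta(p(x))-p_i(x)$ and hence $p_i(xa_i)$. Let $\mathcal M$ be the set of translation invariant probability measures on $X$, and put $\mu_\rho=\int\mu_p\,\rho(dp)$ for $\rho\in\mathcal M$.

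\begin{lemma}\label{rep}
The map $\rho\mapsto\mu_\rho$ is a continuous affine map of $\mathcal M$ onto $\mathcal I$, and it takes ergodic measures to ergodic measures. The set $\mathcal I$ is a closed face of the simplex of all invariant probability measures on $\Omega$. In particular, it is a metrizable Choquet simplex whose extreme points are the ergodic TIGMs.
\end{lemma}

\begin{proof}
The map is clearly continuous and affine. The extreme decomposition of a TIGM is invariant by its uniqueness, so the map is onto.

Let $\rho$ be ergodic and let $E\subset\Omega$ be an invariant event. Then $\mu_p(E)$ is $\rho$-a.s.\ equal to a constant $c$. Choose a local function $0\leq u\leq1$ within $\varepsilon$ of $1_E$ in $L^1(\mu_\rho)$. The transition probabilities of the chains $\mu_p$ are bounded below uniformly in $p$. Hence $\mathrm{Cov}_{\mu_p}(u,u\circ x)\to0$ uniformly in $p$ when the translation $x$ tends to infinity. Therefore
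$$
c-c^2=\int\mathrm{Cov}_{\mu_p}(1_E,1_E\circ x)\,\rho(dp)\leq4\varepsilon+o(1),
$$
and $c\in\{0,1\}$.

It follows that the ergodic decomposition of any $\rho\in\mathcal M$ is mapped to that of $\mu_\rho$. So almost all ergodic components of a TIGM are Gibbs measures, and $\mathcal I$ is a face.
\end{proof}

\subsection{Constant solutions and critical parameters}

For $h,h'\in\R$ the system $u=\phi_i(h'-v)$, $v=\phi_i(h-u)$ has a unique solution, by the contraction principle. We write it as $u=\chi_i(h,h')$, $v=\chi_i(h',h)$. The implicit function theorem shows that $\chi_i$ is smooth and $\partial\chi_i/\partial h'>0$. Every $p\in X$ satisfies
\begin{equation}\label{chi}
p_i(x)=\chi_i\big(\eta(p(x)),\eta(p(xa_i))\big).
\end{equation}
Put $\psi_i(h)=\chi_i(h,h)$ and $\psi=(\psi_1,\dots,\psi_d)$. The equation $u=\phi_i(h-u)$ is equivalent to $\sinh(h-2u)=\theta_i\sinh h$. Hence
$$
\psi_i(h)=\tfrac12\big(h-\arsinh(\theta_i\sinh h)\big),\qquad \psi_i'>0.
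$$
Define
\begin{equation}\label{F}
F(h)=h-\sum_i\psi_i(h)=\arsinh(\theta\sinh h)+\frac{k-1}2\big(\arsinh(b\sinh h)-h\big).
\end{equation}
The constant boundary laws are the fixed points of $\Phi$, that is, the vectors $\psi(h)$ with $F(h)=B$.

The function $2\theta+(k-1)b$ increases from $0$ to $k+1$ as $T$ goes from $0$ to $\infty$. Let $T_{\rm c}$ be the unique solution of
\begin{equation}\label{tc}
2e^{-\Delta/T}+(k-1)e^{-J/T}=k-1,
\end{equation}
and for $T<T_{\rm c}$ put
\begin{equation}\label{bc}
B_{\rm c}=-\min_{h\geq0}F(h).
\end{equation}

\begin{lemma}\label{const}
If $T\geq T_{\rm c}$, the equation $F(h)=B$ has one root. If $T<T_{\rm c}$, then $B_{\rm c}>0$ and the equation has
\begin{itemize}
\item one root if $|B|>B_{\rm c}$;
\item two roots $h_-<h_+$ if $|B|=B_{\rm c}$;
\item three roots $h_-<h_0<h_+$ if $|B|<B_{\rm c}$. In this case $F'(h_0)<0$, $F>B$ on $(h_-,h_0)$, and $F<B$ on $(h_0,h_+)$.
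\end{itemize}
In all cases, let $h_-$ and $h_+$ be the smallest and largest roots and put $p^\pm=\psi(h_\pm)$. Then $p^-\leq p(x)\leq p^+$ for all $p\in X$ and $x\in G$.
\end{lemma}

\begin{proof}
The function $F$ is odd, and
$$
2F'(h)=\sum_{i=1}^d\frac{\theta_i}{\sqrt{1-(1-\theta_i^2)\tanh^2h}}-(k-1).
$$
On $[0,\infty)$ this increases strictly from $2\theta+(k-1)b-(k-1)$ to $2$. The assertions about the roots follow.

For $p\in X$ let $\bar p_i=\sup_xp_i(x)$. By (\ref{bl}) we have $\bar p\leq\Phi(\bar p)$. So the iterates $\Phi^n(\bar p)$ increase to a fixed point, and $\bar p\leq p^+$. The lower bound is proved in the same way.
\end{proof}

We write $\delta_\pm\in\mathcal M$ for the point masses at the constant laws $p^\pm$, and $\mu^\pm$ for the corresponding Gibbs measures.

\begin{rk}
In the functional equations of \cite{Ro} the parameters $\theta$ and $b$ are attached to the opposite kinds of edges, so the critical equation appears there as $\theta+2b=1$. For the Hamiltonian (\ref{ham}) with $k=2$ it is $2\theta+b=1$. As a check, let $J\to\infty$. Contracting the edges of type $3$ gives the Ising model on the $4$-regular tree, whose critical value is $\theta=1/2$.
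\end{rk}

The next lemma uses the symmetry between the two ends of an edge, a simple form of the mass transport principle.

\begin{lemma}\label{spin}
If $T<T_{\rm c}$ and $|B|=B_{\rm c}$, then $\mathcal M$ is the segment $[\delta_-,\delta_+]$.
\end{lemma}

\begin{proof}
Let $p$ have distribution $\rho\in\mathcal M$, and put $\eta_x=\eta(p(x))\in[h_-,h_+]$. By (\ref{chi}) and (\ref{F}),
$$
F(\eta_e)-B=\sum_i\big(\chi_i(\eta_e,\eta_{a_i})-\chi_i(\eta_e,\eta_e)\big)
=\sum_i\omega_i(\eta_e,\eta_{a_i})(\eta_{a_i}-\eta_e),
$$
where $\omega_i(h,h')=\int_0^1\partial_2\chi_i(h,h+t(h'-h))\,dt$ is smooth and positive. Choose $\lambda_0$ such that
$$
|\log\omega_i(h,h')-\log\omega_i(h',h)|<\lambda_0|h-h'|
$$
for all $i$ and all distinct $h,h'\in[h_-,h_+]$. Translation by $a_i$ interchanges $e$ and $a_i$, so
\begin{multline*}
\mathbb E\big[e^{-\lambda\eta_e}(F(\eta_e)-B)\big]\\
=\frac12\sum_i\mathbb E\Big[(\eta_{a_i}-\eta_e)\big(e^{-\lambda\eta_e}\omega_i(\eta_e,\eta_{a_i})-e^{-\lambda\eta_{a_i}}\omega_i(\eta_{a_i},\eta_e)\big)\Big].
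\end{multline*}
When $\eta_{a_i}\neq\eta_e$, the $i$-th integrand is positive for $\lambda=\lambda_0$ and negative for $\lambda=-\lambda_0$.

Since $|B|=B_{\rm c}$, the function $F-B$ does not change sign on $[h_-,h_+]$. Take $\lambda=\lambda_0$ if $F\leq B$ there, and $\lambda=-\lambda_0$ otherwise. Then both sides must vanish, so $\eta_{a_i}=\eta_e$ a.s.\ for all $i$. By invariance and (\ref{chi}), $p$ is a.s.\ constant.
\end{proof}

\subsection{States of half-edges}

In this subsection and the next we assume $T<T_{\rm c}$ and $|B|<B_{\rm c}$. Put
$$
p^0=\psi(h_0),\qquad \tau_i=\phi_i'(h_0-p_i^0)\in(0,1).
$$
Then $\psi_i'(h_0)=\tau_i/(1+\tau_i)$, and the inequality $F'(h_0)<0$ becomes
\begin{equation}\label{unst}
\sum_i\frac{\tau_i}{1+\tau_i}>1.
\end{equation}

Let $I_i=(p_i^-,p_i^+)$ and $Q=I_1\times\dots\times I_d$. By strict monotonicity, $\Phi(Q)\subset Q$. Let $D$ be the disjoint union of the squares $D_i=I_i\times I_i$, and let $R(u,v)=(v,u)$ on each square. A vertex carrying the vector $q$ has $d$ half-edges. The \emph{state} of the $i$-th one is
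$$
\pi_i(q)=(q_i,\Phi_i(q)),
$$
which lies in $D_i$ if $q\in Q$. Equations (\ref{bl}) say that the two halves of each edge have states $z$ and $Rz$. We put $o_i=\pi_i(p^0)=(p_i^0,p_i^0)$, and for $z\in D_i$ we let $\|z\|$ be the maximum norm of $z-o_i$.

We first extend a given state into the tree by solving (\ref{bl}) backwards, in the spirit of \cite{BG}. Define $\gamma_i$ on $[h_-,h_+]$ by
\begin{equation}\label{gam}
B+\sum_{j\neq i}\psi_j(\gamma_i(h))=h-\psi_i(h).
\end{equation}
Both $B+\sum_{j\neq i}\psi_j(h)$ and $h-\psi_i(h)$ have positive derivative, and they agree at $h_-,h_0,h_+$. So $\gamma_i$ is a smooth increasing bijection of $[h_-,h_+]$ which fixes these three points.

For $z=(u,\psi_i(h))\in D_i$, let $S(z)\in Q$ have $i$-th coordinate $u$ and $j$-th coordinate $\psi_j(\gamma_i(h))$ for $j\neq i$. Then $S$ is smooth, $\pi_i(S(z))=z$, and $S(o_i)=p^0$. We call the $k$ states $R\pi_j(S(z))\in D_j$, $j\neq i$, the \emph{children} of $z$. Repeating this gives $k^n$ descendants of generation $n$.

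\begin{lemma}\label{contr}
For every compact $K\subset D$ there are $C<\infty$ and $\kappa<1$ such that $\|z_n\|\leq C\kappa^n\|z\|$ for every $z\in K$ and every descendant $z_n$ of $z$ of generation $n$. All these descendants lie in one compact subset of $D$.
\end{lemma}

\begin{proof}
By (\ref{gam}),
$$
\sum_{j\neq i}\big(\psi_j(\gamma_i(h))-\psi_j(h)\big)=F(h)-B.
$$
By Lemma \ref{const}, $\gamma_i(h)$ lies strictly between $h$ and $h_0$ for $h\in(h_-,h_+)\setminus\{h_0\}$, and $0<\gamma_i'(h_0)<1$. So on any compact subinterval of $(h_-,h_+)$ containing $h_0$ we have $|\gamma_i(h)-h_0|\leq\kappa_1|h-h_0|$ with some $\kappa_1<1$.

Along a line of descendants write $z_n=(u_n,\psi_{i_n}(h^{(n)}))\in D_{i_n}$. Then $h^{(n+1)}=\gamma_{i_n}(h^{(n)})$, so $|h^{(n)}-h_0|\leq C_1\kappa_1^n\|z\|$. Also
$$
u_{n+1}=\phi_{i_{n+1}}\Big(B+u_n+\sum_{j\neq i_n,i_{n+1}}\psi_j(h^{(n+1)})\Big).
$$
With $t=\max_i\tanh J_i<1$ this gives
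$$
|u_{n+1}-p^0_{i_{n+1}}|\leq t\,|u_n-p^0_{i_n}|+C_2\kappa_1^n\|z\|.
$$
The estimate follows for any $\kappa\in(\max(t,\kappa_1),1)$. Late generations are close to the points $o_i$, and each earlier generation is a finite union of continuous images of compact sets. This proves the last assertion.
\end{proof}

Any state can also be joined exactly to the constant solution $p^0$ along a finite path.

\begin{lemma}\label{chain}
For every compact $K\subset D_i$ there are types $i_0=i,i_1,\dots,i_n=3$ with $i_m\neq i_{m-1}$, and continuous maps $q^1,\dots,q^{n+1}:K\to Q$, such that
$$
\pi_{i_0}(q^1(z))=z,\qquad \pi_{i_m}(q^{m+1}(z))=R\pi_{i_m}(q^m(z))\quad(1\leq m\leq n),\qquad q^{n+1}\equiv p^0.
$$
\end{lemma}

\begin{proof}
Fix a line of descendants $z_0=z,z_1,\dots,z_{n-2}$, with types not depending on $z$, and put $q^m=S(z_{m-1})$ for $m\leq n-2$. Let $j=i_{n-2}$. By Lemma \ref{contr}, for large $n$ the state $z_{n-2}=(u,v)$ is uniformly close to $o_j$. It equals $(\chi_j(h,h'),\chi_j(h',h))$, where $h=u+\phi_j^{-1}(v)$ and $h'=v+\phi_j^{-1}(u)$ are close to $h_0$.

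Choose $l=i_{n-1}\notin\{j,3\}$ and require
\begin{align*}
q^{n-1}_j&=\chi_j(h,h'),& q^{n-1}_l&=\chi_l(h,h_0),& \eta(q^{n-1})&=h,\\
q^n_l&=\chi_l(h_0,h),& q^n_3&=p_3^0,& \eta(q^n)&=h_0.
\end{align*}
Since $d\geq3$, in each line a third coordinate can be used to satisfy the condition on $\eta$. Any remaining coordinates are set equal to those of $p^0$. Both vectors are close to $p^0$, so they lie in $Q$. The required identities follow from the definition of $\chi_j$ and $\chi_l$.
\end{proof}

Such a path has unused half-edges on its sides, and these must be matched with one another. The next two lemmas make this possible. We call $g:D\to\R$ \emph{antisymmetric} if $g\circ R=-g$.

\begin{lemma}\label{apriori}
For every compact $K\subset D$ there are a compact $\mathcal L\subset Q$ and $C<\infty$ with the following property. If $g$ is continuous and antisymmetric, and
\begin{equation}\label{adm}
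\sum_{i=1}^dg(\pi_i(q))\leq1\qquad\text{for all }q\in\mathcal L,
\end{equation}
then $|g|\leq C$ on $K$.
\end{lemma}

\begin{proof}
If $q\in\mathcal L$ and $\pi_i(q)=z$, then (\ref{adm}) gives
\begin{equation}\label{one}
g(z)\leq1+\sum_{j\neq i}g(R\pi_j(q)).
\end{equation}
Suppose that $S$ maps $z$, $Rz$ and all their descendants into $\mathcal L$. Iterating (\ref{one}), we get
\begin{equation}\label{iter}
|g(z)|\leq k^n\big(1+\max|g(z_n)|\big),
\end{equation}
where $z_n$ runs over the descendants of $z$ and $Rz$ of generation $n$.

Fix a compact neighborhood $\mathcal L_0\subset Q$ of $p^0$. Let $\mathcal A$ be the set of continuous antisymmetric functions satisfying (\ref{adm}) on $\mathcal L_0$. Put
$$
M_r(g)=\max_{\|z\|\leq r}|g(z)|=\max_{\|z\|\leq r}g(z).
$$
It is enough to prove that $\sup_{g\in\mathcal A}M_r(g)<\infty$ for some $r>0$. Indeed, the lemma then follows from (\ref{iter}) and Lemma \ref{contr}, after $\mathcal L_0$ is enlarged to a suitable compact set $\mathcal L$.

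Suppose this is false. Then there are $r_n\to0$ and $g_n\in\mathcal A$ with $M_n:=M_{r_n}(g_n)\to\infty$. We derive a contradiction in four steps.

\emph{Step 1: rescaling.} Put $g_{n,i}(\zeta)=g_n(o_i+r_n\zeta)/M_n$ for $\zeta\in\R^2$. Take $C,\kappa$ from Lemma \ref{contr} for a fixed compact neighborhood of the points $o_i$. Given $A$, choose $N$ with $C\kappa^NA\leq1$. If $\|z\|\leq Ar_n$ and $n$ is large, then $S$ maps $z$, $Rz$ and their descendants into $\mathcal L_0$. So (\ref{iter}) gives $|g_{n,i}|\leq k^N(1+1/M_n)$ on $[-A,A]^2$. Passing to a subsequence, we may assume that $g_{n,i}$ converges weak-$*$ on bounded sets to an antisymmetric function $\bar g_i\in L^\infty_{\rm loc}(\R^2)$.

We will use the following observation. If $\Theta_n\to\Theta$ in $C^1$ on bounded subsets of $\R^m$, and $\Theta$ is an affine map onto $\R^2$, then
\begin{equation}\label{weak}
\int_Eg_{n,i}\circ\Theta_n\longrightarrow\int_E\bar g_i\circ\Theta
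\end{equation}
for every bounded Borel set $E\subset\R^m$. To see this, append $m-2$ linear coordinates which make $\Theta$ invertible. For large $n$ the extended $\Theta_n$ is a diffeomorphism on any given ball. By change of variables, the images under $\Theta_n$ of a continuous compactly supported density converge in $L^1$, with uniformly bounded supports. Approximating $1_E$ in $L^1$ gives (\ref{weak}).

Write $\Sigma(\xi)=\sum_j\xi_j$. The derivative of $\pi_i$ at $p^0$ is
$$
\ell_i(\xi)=\big(\xi_i,\ \tau_i(\Sigma(\xi)-\xi_i)\big).
$$
Apply (\ref{adm}) at $q=p^0+r_n\xi$, divide by $M_n$ and use (\ref{weak}). We obtain
\begin{equation}\label{lin}
\sum_i\bar g_i(\ell_i(\xi))\leq0\qquad\text{for a.e. }\xi\in\R^d.
\end{equation}

\emph{Step 2: equality holds in (\ref{lin}).} We construct an ellipsoid whose uniform measure has an $R$-invariant image under every $\ell_i$. (This is an analogue of the Gaussian waves on regular trees, see \cite{CGHV}.) Put
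$$
c_i=\frac{\tau_i}{1-\tau_i^2}\quad(1\leq i\leq d),\qquad c_0=1+\sum_{i\geq1}\tau_ic_i.
$$
Then $c_0\geq1/(1-\tau_i^2)>c_i$, and $c_0<\sum_{i\geq1}c_i$ by (\ref{unst}).

Consider the function $\sum_{i,j\geq1}c_ic_jW_{ij}$ on the convex set of positive definite matrices $W$ with unit diagonal. It takes values arbitrarily close to $(\sum\epsilon_ic_i)^2$ for any signs $\epsilon_i$. Equal signs give more than $c_0^2$. Choosing each sign opposite to that of the preceding partial sum gives at most $\max_{i\geq1}c_i^2<c_0^2$. So the value $c_0^2$ is attained. In other words, there is a basis $w_1,\dots,w_d$ of $\R^d$, consisting of unit vectors, such that $w=c_0^{-1}\sum c_iw_i$ is also a unit vector.

Put $v_i=c_i(w_i-\tau_iw)$. Then
$$
\sum_iv_i=w,\qquad \tau_i(w-v_i)=c_i(w-\tau_iw_i).
$$
The span of the $v_i$ contains $w$ and hence every $w_i$, so the $v_i$ form a basis. The reflection which interchanges $w$ and $w_i$ also interchanges $v_i$ and $\tau_i(w-v_i)$.

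Let $y$ be uniformly distributed in a ball of $\R^d$ centered at $0$, and let $\xi_i=v_i\cdot y$. Then $\xi$ is uniform in an ellipsoid, and
$$
\ell_i(\xi)=\big(v_i\cdot y,\ \tau_i(w-v_i)\cdot y\big)
$$
has an $R$-invariant distribution. So the left side of (\ref{lin}) has integral zero over this ellipsoid. The radius of the ball is arbitrary, and therefore equality holds a.e.\ in (\ref{lin}).

\emph{Step 3: $\bar g_i=0$.} The $m$-th term of (\ref{lin}) is a function of $\Sigma(\xi)$ and $\xi_m$. For distinct $i,j,l$, apply the operator $(\partial_i-\partial_j)(\partial_i-\partial_l)$ to the equality, in the sense of distributions. It annihilates all terms except the $i$-th. Hence that term has zero second derivative in $\xi_i$ when $\Sigma(\xi)$ is fixed.

On the plane of $\bar g_i(u,v)$ use the linear coordinates $s=u+v/\tau_i$ and $s'=v+u/\tau_i$. At the point $\ell_i(\xi)$ we have $s=\Sigma(\xi)$, so we have shown that $\partial_{s'}^2\bar g_i=0$. Since $R$ interchanges $s$ and $s'$, also $\partial_s^2\bar g_i=0$. Thus $\bar g_i$ is a linear combination of $1,s,s',ss'$. By antisymmetry, $\bar g_i(u,v)=\lambda_i(u-v)$ for a constant $\lambda_i$.

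Equality in (\ref{lin}) now says that $\lambda_i(1+\tau_i)=\lambda$ for all $i$, where $\lambda=\sum_j\lambda_j\tau_j$. Hence $\lambda=\lambda\sum_j\tau_j/(1+\tau_j)$. By (\ref{unst}), $\lambda=0$, and so all $\bar g_i$ vanish.

\emph{Step 4: contradiction.} Choose $z^n$ with $\|z^n\|\leq r_n$ and $g_n(z^n)=M_n$. Along a subsequence, all $z^n$ lie in the same $D_i$ and $(z^n-o_i)/r_n$ converges.

For each $m$ fix a vector $e^m\in\R^d$ whose $m$-th coordinate is zero and whose other coordinates are nonzero with sum zero. This is possible because $k\geq2$. For $z\in D_m$ we have $\pi_m(S(z)+te^m)=z$. Put $U_j^tz=R\pi_j(S(z)+te^m)$ for $j\neq m$. Applying (\ref{one}) twice, we get for large $n$ and all $t,t'\in[0,1]$
\begin{equation}\label{two}
M_n\leq1+k+\sum_{j\neq i}\sum_{l\neq j}g_n\big(U_l^{r_nt'}U_j^{r_nt}z^n\big).
\end{equation}

The maps $(t,t')\mapsto(U_l^{r_nt'}U_j^{r_nt}z^n-o_l)/r_n$ converge in $C^1$ on bounded sets to an affine map. Its partial derivatives are $R\ell_l(\xi)$ and $R\ell_l(e^j)$, where $\xi$ is a vector with
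$$
\ell_j(\xi)=R\ell_j(e^i)=e^i_j\,(-\tau_j,1).
$$
We have $\Sigma(\xi)=e^i_j(\tau_j^{-1}-\tau_j)\neq0$, while $\Sigma(e^j)=0$ and $e^j_l\neq0$. Since $\ell_l$ is an invertible linear function of $\Sigma$ and the $l$-th coordinate, the two derivatives are linearly independent. So (\ref{weak}) applies.

Divide (\ref{two}) by $M_n$ and integrate over $[0,1]^2$. By Step 3 the right side tends to $0$, whereas the left side equals $1$.
\end{proof}

We write $|\alpha|$ for the total mass of a finite positive measure $\alpha$.

\begin{lemma}\label{cap}
Let $K,\mathcal L,C$ be as in Lemma \ref{apriori}. For every finite positive measure $\alpha$ on $K$ there is a positive measure $\nu$ on $\mathcal L$ such that $|\nu|\leq C|\alpha|$ and $\alpha+\sum_i(\pi_i)_*\nu$ is $R$-invariant.
\end{lemma}

\begin{proof}
We may assume $|\alpha|=1$. Let $K'\subset D$ be a compact $R$-invariant set containing $K$ and all $\pi_i(\mathcal L)$. Let $\mathcal B$ be the Banach space of continuous antisymmetric functions on $K'$. The functionals
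$$
g\mapsto\int\sum_ig\circ\pi_i\,d\nu,\qquad \nu\geq0,\quad|\nu|\leq C,
$$
form a weak-$*$ compact convex subset of $\mathcal B^*$. We must show that it contains the functional $g\mapsto-\int g\,d\alpha$.

If it does not, the Hahn--Banach theorem gives $g\in\mathcal B$ with
$$
-\int g\,d\alpha>C\max\Big(0,\ \max_{\mathcal L}\sum_ig\circ\pi_i\Big).
$$
A positive multiple of $g$ then satisfies (\ref{adm}) and $-\int g\,d\alpha>C$. Extend it continuously to $D$ and antisymmetrize. This contradicts Lemma \ref{apriori}.
\end{proof}

\subsection{Gluing of boundary laws}

It is convenient to describe random boundary laws by measured graphs (graphings, cf.\ \cite{AL}). A \emph{system} consists of a standard finite measure space $(Y,m)$, a measurable map $q:Y\to\R^d$, sets $Y_i\subset Y$, and measure preserving involutions $A_i$ of $Y\setminus Y_i$, such that
$$
q_i(A_iy)=\Phi_i(q(y)),\qquad y\in Y\setminus Y_i,\quad i=1,\dots,d.
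$$
The involutions may have fixed points, and null sets are ignored. A pair $(y,i)$ with $y\in Y_i$ is a \emph{loose end}, with state $\pi_i(q(y))$. The states of loose ends will always lie in $D$. The \emph{boundary measure} of the system is
$$
\alpha=\sum_i(\pi_i\circ q)_*(m|_{Y_i}).
$$
The system is \emph{accessible} if from almost every point one can reach $\bigcup_iY_i$ by finitely many of the maps $A_i$.

A system without loose ends is \emph{closed}. In a closed system each point $y$ gives a boundary law
\begin{equation}\label{py}
p^y(a_{i_1}\cdots a_{i_n})=q(A_{i_n}\cdots A_{i_1}y).
\end{equation}
Since $p^{A_iy}(x)=p^y(a_ix)$, the distribution of $p^y$ under the normalized measure $m$ belongs to $\mathcal M$. It is ergodic if the $A_i$ generate an ergodic action.

\begin{pro}\label{glue}
For every compact $K\subset D$ there is $C<\infty$ with the following property. Let $Y$ be an accessible system of mass $1$ whose boundary measure $\alpha$ is carried by $K$. Then $Y\times[0,1]$, with $q$ and $A_i$ acting through the first factor, extends to a closed ergodic system of mass at most $1+C|\alpha|$.
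\end{pro}

\begin{proof}
\emph{Attaching paths.} Apply Lemma \ref{chain} to $RK\cap D_i$. To each loose end $(y,i)$ attach a path of $n+1$ new points carrying the vectors $q^1(z),\dots,q^{n+1}(z)$, where $z=R\pi_i(q(y))$. Formally, we add $n+1$ copies of $(Y_i,m)$. We join $Y_i$ to the first copy by $A_i$, and consecutive copies by $A_{i_1},\dots,A_{i_n}$.

Let $Z$ be the set of the last points of all these paths. It has positive measure, and $q\equiv p^0$ on it. Its points are attached by $A_3$, and for the moment we let the other $A_j$ fix them. The unused half-edges at the other new points are declared loose. The added mass and the mass of the new boundary measure are $O(|\alpha|)$. The new boundary measure is carried by a compact subset of $D$. This subset and the implied constants depend only on $K$.

\emph{Closing.} Apply Lemma \ref{cap} to the new boundary measure. Add the space $(\mathcal L,\nu)$ to the system, with $q$ equal to the identity and with all ends loose. The added mass is again $O(|\alpha|)$, and the boundary measure $\alpha'$ of the resulting system $Y'$ is $R$-invariant.

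Multiply $Y'$ by $[0,1]$. The conditional measures on $Y_i'\times[0,1]$, given the state $\pi_i\circ q$, have no atoms. By Rokhlin's theorem, this space is therefore isomorphic to $(D_i,\alpha'|_{D_i})\times[0,1]$ by a map under which the state becomes the first coordinate. Define $A_i$ on it as the involution $(z,t)\mapsto(Rz,t)$. The system is now closed.

\emph{Ergodicity.} Identify $Z\times[0,1]$, with normalized measure, with the circle $\R/\mathbb Z$. Redefine $A_1$ and $A_2$ on this set as $t\mapsto-t$ and $t\mapsto\sqrt2-t$. This is allowed because $q\equiv p^0=\Phi(p^0)$ there. Now $A_2A_1$ is an irrational rotation of $Z\times[0,1]$, so every invariant set meets $Z\times[0,1]$ in a null set or in a set of full measure. Hence the union of the orbits which meet $Z\times[0,1]$ is a closed ergodic system. It contains $Y\times[0,1]$, because $Y$ is accessible.
\end{proof}

The gluing needs states in the open set $D$. The next lemma shows that only the two extreme constant laws cause a difficulty.

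\begin{lemma}\label{inter}
Let $\rho\in\mathcal M$. For $\rho$-a.e.\ $p$, either $p\equiv p^+$, or $p\equiv p^-$, or $p(x)\in Q$ for all $x$.
\end{lemma}

\begin{proof}
Let $E_i(x)$ be the event $p_i(x)=p_i^+$. By (\ref{bl}), Lemma \ref{const} and strict monotonicity,
$$
E_i(x)\subset E_j(xa_i)\qquad(j\neq i).
$$
The probability of $E_i(x)$ does not depend on $x$, and by these inclusions it does not depend on $i$. So the inclusions are equalities up to null sets.

For any $j,l$ there is $i\notin\{j,l\}$, and thus $E_j(x)=E_i(xa_i)=E_l(x)$ a.s. Hence all the events $E_i(x)$ coincide a.s., and they coincide with $\{p\equiv p^+\}$. The same argument applies to $p^-$.
\end{proof}

\begin{pro}\label{dense}
The ergodic measures are dense in $\mathcal M$.
\end{pro}

\begin{proof}
In a system with boundary measure $\alpha$, formula (\ref{py}) defines $(p^y(x))_{|x|\leq n}$ outside a set of measure at most $C_n|\alpha|$. Call $\rho\in\mathcal M$ \emph{good} if there are a compact $K\subset D$ and accessible systems $Y^N$ of mass $1$ such that
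\begin{itemize}
\item their boundary measures $\alpha^N$ are carried by $K$, and $|\alpha^N|\to0$;
\item for every $n$, the distribution of $(p^y(x))_{|x|\leq n}$ converges weakly to the corresponding marginal of $\rho$.
\end{itemize}
By Proposition \ref{glue}, a good measure is a limit of ergodic ones. Finite convex combinations of good measures are good, as one sees by taking weighted disjoint unions of systems. So it suffices to find good measures whose convex hull is dense.

(a) For a compact $R$-invariant set $K\subset D_1$, let $X_K$ be the invariant set of those $p\in X$ for which $\pi_1(p(x))\in K$ for some $x$. We show that $\rho\in\mathcal M$ is good if $\rho(X_K)=1$.

Let $p$ have distribution $\rho$, and mark the edges of the tree with probability $1/N$, independently of one another and of $p$. Let $Y^N$ be the resulting probability space. Let $A_i$ be translation by $a_i$, and put $q=p(e)$. Declare the end of type $1$ loose when the edge $\langle e,a_1\rangle$ is marked and $\pi_1(p(e))\in K$. This event is $A_1$-invariant, so we get a system, and $|\alpha^N|\leq1/N$.

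By Poincar\'e recurrence for the translation $a_1a_2$, a.s.\ infinitely many edges of type $1$ have states in $K$. So a.s.\ one of them is marked, and the system is accessible. The required convergence is clear.

(b) We show that $\delta_+$ is good. Fix $h\in(h_0,h_+)$ and put $p^*=\psi(h)$. Since $\eta(p^*)=h+B-F(h)>h$, we have $\Phi(p^*)\geq p^*$. So $\Phi^n(p^*)$ increases to a fixed point above $p^0$, which must be $p^+$.

Let $Y^N=\{1,\dots,N\}$, $N\geq2$, with the uniform probability measure. Let consecutive points $y,y+1$ be interchanged by $A_1$ if $y$ is odd and by $A_2$ if $y$ is even. The ends $(1,i)$ with $i\geq2$ are loose. In all other cases put $A_iy=y$.

To define $q$, start from $q\equiv p^*$. Keep $q_i(1)=p_i^*$ for $i\geq2$, and repeatedly replace all other values $q_i(y)$ by $\Phi_i(q(A_iy))$. The iteration is increasing and bounded by $p^+$. Its limit defines an accessible system with $p^*\leq q\leq p^+$ and $|\alpha^N|=k/N$. Induction on $n$ gives $q(y)\geq\Phi^n(p^*)$ for $y>n$. Hence the local distributions converge to those of $\delta_+$.

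The state of the loose end $(1,i)$ is $(p_i^*,\Phi_i(q(1)))$, and
$$
p_i^*\leq\Phi_i(q(1))\leq\Phi_i(p_1^+,p_2^*,\dots,p_d^*)<p_i^+ .
$$
The last inequality holds because there is an index $j\geq2$ different from $i$. So these states lie in a compact subset of $D$ which does not depend on $N$. Thus $\delta_+$ is good. The proof for $\delta_-$ is the same, with $h\in(h_-,h_0)$ and the inequalities reversed.

By Lemma \ref{inter}, every $\rho\in\mathcal M$ is a convex combination of $\delta_-$, $\delta_+$ and an invariant measure $\rho'$ carried by $Q$-valued laws. As $K$ exhausts $D_1$, we have $\rho'(X_K)\to1$. So $\rho'$ is the limit of the measures $\rho'(\,\cdot\,|X_K)$, which are good by (a).
\end{proof}

\subsection{Translation invariant Gibbs measures}

We now collect the results.

\begin{thm}\label{main}
Consider the model (\ref{ham}), with (\ref{att}), on the Cayley tree of any order $k\geq2$. Let $T_{\rm c}$ and $B_{\rm c}$ be given by (\ref{tc}) and (\ref{bc}).
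\begin{itemize}
\item[(1)] If $T\geq T_{\rm c}$, or if $T<T_{\rm c}$ and $|B|>B_{\rm c}$, there is exactly one Gibbs measure.
\item[(2)] If $T<T_{\rm c}$ and $|B|=B_{\rm c}$, the TIGMs are exactly the mixtures of the two distinct ergodic measures $\mu^-$ and $\mu^+$.
\item[(3)] If $T<T_{\rm c}$ and $|B|<B_{\rm c}$, the set $\mathcal I$ of TIGMs is the Poulsen simplex. Every TIGM is a weak limit of ergodic TIGMs. The set of ergodic TIGMs is homeomorphic to the Hilbert space $\ell^2$, and exactly three of its elements come from constant boundary laws.
\end{itemize}
In particular, if $f(1,1)=f(2,2)$, then (3) holds for every $T<T_{\rm c}$.
\end{thm}

\begin{proof}
In case (1), Lemma \ref{const} shows that $X$ is a single point. So there is only one extreme Gibbs measure, and hence only one Gibbs measure. Case (2) follows from Lemmas \ref{rep} and \ref{spin}.

In case (3), Lemma \ref{rep} and Proposition \ref{dense} show that $\mathcal I$ is a metrizable Choquet simplex with dense extreme points. It has more than one point, since $\mu^-\neq\mu^+$. Lindenstrauss, Olsen and Sternfeld \cite{LOS} proved that such a simplex is unique up to affine homeomorphism, and that its set of extreme points is homeomorphic to $\ell^2$. The number of constant laws is given by Lemma \ref{const}.
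\end{proof}

One may ask for invariance under more symmetries. Let $\Gamma$ be the group of all automorphisms of the tree which preserve the coupling of every edge. If $\theta=b$, the model is the usual Ising model and $\Gamma$ is the full automorphism group.

\begin{cor}\label{aut}
Theorem \ref{main} remains true if translation invariance and ergodicity are understood with respect to $\Gamma$. In particular, for the ferromagnetic Ising model in zero field on a regular tree of degree at least three, the automorphism invariant Gibbs measures form the Poulsen simplex at every temperature below the critical one.
\end{cor}

\begin{proof}
The measures given by constant laws are $\Gamma$-invariant, so only (3) needs proof. By Lemma \ref{rep}, the set $\mathcal I_\Gamma$ of $\Gamma$-invariant Gibbs measures is a closed face of the simplex of $\Gamma$-invariant measures on $\Omega$.

The group $G$ acts simply transitively on the vertices, so it is a cocompact lattice in the locally compact group $\Gamma$. Hence $\Gamma/G$ carries a $\Gamma$-invariant probability measure. The average
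$$
P\mu=\int_{\Gamma/G}\gamma\mu\,d\gamma
$$
defines a continuous map $P:\mathcal I\to\mathcal I_\Gamma$ which is the identity on $\mathcal I_\Gamma$. For a $\Gamma$-invariant event $E$ we have $P\mu(E)=\mu(E)$, so $P$ takes ergodic TIGMs to $\Gamma$-ergodic measures. These are therefore dense in $\mathcal I_\Gamma$.
\end{proof}

\begin{rk}
1) Part (1) of Theorem \ref{main} and Lemma \ref{const} use classical arguments, and for $B=0$ the value of $T_{\rm c}$ can also be obtained from \cite{Ly}. Lemma \ref{const} extends the count of \cite{Ro} to all $k$ and $B$. Parts (2) and (3) are the main new statements.

2) The ergodic TIGMs are the extreme points of $\mathcal I$. We do not claim that they are extreme among all Gibbs measures.

3) The proof uses the monotonicity of $\Phi$. Repulsive interactions are not treated here.
\end{rk}

\subsection{Markov chains and statistics of base pairs}

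Let $h$ be a root of $F(h)=B$, and let $\mu_{\psi(h)}$ be the corresponding Markov chain. By (\ref{marg}), the probability of the pair $A-T$ at a given vertex is
$$
a(h)=\tfrac12(1+\tanh h).
$$
As in \cite{Ro}, two neighboring DNAs are said to interact if the ends of the edge joining them carry the same base pair. By (\ref{marg}) again, this has probability
$$
\iota(h)=\frac{\cosh\big(2h-2\psi_3(h)\big)}{b+\cosh\big(2h-2\psi_3(h)\big)}.
$$
The three Markov chains give at most three values of each quantity. The ergodic phases give whole intervals.

\begin{pro}
Let $T<T_{\rm c}$ and $|B|<B_{\rm c}$.
\begin{itemize}
\item[1.] There is a continuous path of ergodic TIGMs from $\mu^-$ to $\mu^+$.
\item[2.] The values of $\mu(\sigma(e)=1)$ over ergodic TIGMs $\mu$ fill exactly the interval $[a(h_-),a(h_+)]$.
\item[3.] Every number between the smallest and the largest of $\iota(h_-),\iota(h_0),\iota(h_+)$ equals $\mu(\sigma(e)=\sigma(a_3))$ for some ergodic TIGM $\mu$.
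\end{itemize}
\end{pro}

\begin{proof}
The three Markov chains are ergodic by Lemma \ref{rep}, and the set of ergodic TIGMs is path connected by Theorem \ref{main}. Both probabilities depend continuously on $\mu$, so they take all intermediate values. Finally, $\mu_p(\sigma(e)=1)=a(\eta(p(e)))$ lies in $[a(h_-),a(h_+)]$ for every $p\in X$, by Lemma \ref{const}. So no other values occur in part 2.
\end{proof}

\begin{rk}
Let $f(1,1)=f(2,2)$, as in \cite{Ro}. For $T\geq T_{\rm c}$ each base pair has probability $1/2$. For every $T<T_{\rm c}$, each $A-T$ content between $\frac12(1-\tanh h_+)$ and $\frac12(1+\tanh h_+)$ is realized by an ergodic phase of the set of DNAs. As $T\to0$ we have $h_+\to\infty$, and this interval expands to $(0,1)$.
\end{rk}

\end{document}
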